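\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\NS}{\mathrm{\scriptscriptstyle NS}}
\newcommand{\ca}{\mathrm{\scriptscriptstyle ca}}
\allowdisplaybreaks

\title{A Short Proof of the Non-signaling Assisted\\ Capacity with Causal CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Yao and Jafar that a discrete memoryless channel with input $X$, output $Y$ and state $S$ has capacity $\max_{\mP_{X|S}}I(X;Y\mid S)$ under non-signaling (NS) assistance and causal channel state information at the transmitter (CSIT). The original argument converts the state and output sequences to fixed types and then tests for joint typicality. Here the coding scheme comes from a scalar recursion driven by the likelihood ratio. The NS and causality constraints hold because each step of the recursion is normalized, and the error bound follows from Jensen's inequality. The scheme exists for every blocklength $n$ and message size $M\geq 2$, and errs with probability at most $\mathbb{E}[(1-1/M)^{L_n}]$, where $L_n$ is the likelihood ratio of the block.
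\end{abstract}

\section{Introduction}
A `channel with state' $(\mN,\mP_S)$ turns an input $x$ into an output $y$ with probability $\mN(y\mid x,s)$, where the state $s$ is drawn afresh from $\mP_S$ at every use. How much the transmitter gains from observing the state depends on when it observes it. Without assistance, the capacity was determined by Shannon \cite{Shannon} for \emph{causal} channel state information at the transmitter (CSIT), where each state is revealed just before it acts, and by Gel'fand and Pinsker \cite{GP} for \emph{non-causal} CSIT, where the whole state sequence is revealed at the start. The two capacities differ in general.

\emph{Non-signaling} (NS) assistance lets the transmitter and the receiver share any correlation that cannot carry a message on its own, including every correlation obtainable from quantum entanglement. For a channel without state, Matthews \cite{Matthews} showed that it leaves the capacity unchanged. For a channel with state, Yao and Jafar showed that it raises the capacity to $\max_{\mP_{X|S}}I(X;Y\mid S)$, first for non-causal CSIT \cite{YJnc} and then for causal CSIT \cite{YJca}. The causal result is the subject of this paper. It does not follow from the reduction used in \cite{YJnc}, which shows that giving the state to the receiver does not change the optimal probability of success, because that statement is false under causal CSIT \cite[Thm.~2]{YJca}.

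To our knowledge, the only existing proof of the causal result is the one in \cite{YJca}. It builds an \emph{authentication solution}, a form of scheme descended from the symmetrization arguments of \cite{CLMW,Matthews,FF} and later also used for broadcast channels \cite{YJbc}. Such a scheme draws the channel inputs at random, and releases the correct message if the inputs, states and outputs pass a test. The difficulty is that, for any fixed outputs, the probability of passing given the first $i$ inputs must be \emph{exactly} independent of the states after time $i$. In \cite{YJca} this is arranged by symmetry. A sequential algorithm rewrites the states, and then the outputs, so that their joint type is always the same, and a permutation argument shows that all futures look alike.

We keep the authentication form and replace the test. The probability of failing is updated one symbol at a time, and each update is divided by its own average over the current input. The future then averages out, whatever the future states are. One application of Jensen's inequality shows that these divisions can only lower the probability of failing. Section~\ref{sec:proof} contains the entire achievability proof, and Table~\ref{tab:compare} compares it with the original. The converse is standard and is proved in Appendix~\ref{app:converse}, so no coding theorem is imported.

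\begin{table}[t]
\centering
\caption{The two achievability proofs, step by step.}
\label{tab:compare}
\vspace{0.1cm}
{\small
\begin{tabular}{|p{2.1cm}|p{5.1cm}|p{4.1cm}|}
\hline
Step & Proof in \cite{YJca} & This work \\ \hline
Preprocessing & Type-fixing algorithm, run once on the states and $|\mathcal{S}|$ times on the outputs & None \\ \hline
Test & Joint typicality on each state class, with a rounding coin & Recursion \eqref{eq:F} \\ \hline
Causality & Permutation argument & Normalization in \eqref{eq:F} \\ \hline
Message size & Set by the test, and estimated by the joint typicality lemma & Any $M\geq 2$ \\ \hline
Error & Failure flags of the algorithm, and typicality of the retained symbols & Jensen's inequality, law of large numbers \\ \hline
\end{tabular}}
\end{table}

The device behind the recursion is known in probability. It is the multiplicative form of Doob's decomposition (cf.\ \cite{IW}), applied to a convex function of a likelihood ratio martingale. A closely related problem, that of keeping such a martingale from overshooting a ceiling, arises in sequential testing \cite{RRLK,FR}. In particular, Fischer and Ramdas \cite{FR} truncate and rescale a likelihood ratio at every step, with a scale factor obtained by solving an equation. What this paper adds is the observation that a bounded martingale is all the causal CSIT problem requires, together with an explicit one. No result from these works is needed below.

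\section{Preliminaries}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $x^i=(x_1,\dots,x_i)$ and $x_{i+1}^n=(x_{i+1},\dots,x_n)$. An empty product equals $1$, and $\mathbb{I}[\cdot]$ is the indicator function. Mutual information $I$ and relative entropy $D(\cdot\Vert\cdot)$ are measured in bits. A marginal of a distribution is denoted by dropping the arguments that have been summed out.

\subsection{Channel with state}
The input, output and state alphabets $\mathcal{X},\mathcal{Y},\mathcal{S}$ are finite. The states $S_1,S_2,\dots$ are i.i.d.\ with distribution $\mP_S$, and the channel $\mN(y\mid x,s)$ acts independently at each use. An input distribution $\mP_{X|S}$ determines
\begin{align}\label{eq:single}
(S,X,Y)\sim \mP_S(s)\,\mP_{X|S}(x\mid s)\,\mN(y\mid x,s),
\end{align}
and we put $\mP_{Y|S}(y\mid s)\triangleq\sum_x\mP_{X|S}(x\mid s)\mN(y\mid x,s)$ for all $s$ and $y$. No probability is assumed to be positive.

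\section{NS-assisted coding with causal CSIT}
The model is that of \cite{YJca}. The transmitter feeds a shared box with the message $W$ and, one at a time, the states $S_i$, and gets back the channel inputs $X_i$. The receiver feeds the box with $Y^n$ and gets back an estimate $\widehat W$.

\subsection{Coding schemes}
A scheme with message size $M$ and blocklength $n$ is a conditional distribution $\mZ(x^n,\widehat w\mid w,s^n,y^n)$, with $w,\widehat w\in[M]$, whose marginals obey three conditions.
\begin{enumerate}[label=\textit{C\arabic*}:]
\item $\mZ(x^n\mid w,s^n,y^n)$ does not depend on $y^n$.
\item $\mZ(\widehat w\mid w,s^n,y^n)$ does not depend on $(w,s^n)$.
\item For every $i\in[n-1]$, $\mZ(x^i,\widehat w\mid w,s^n,y^n)$ does not depend on $s_{i+1}^n$.
\end{enumerate}
The first two forbid signaling between the parties, and the third expresses causality. With a uniform message, connecting the box to the channel produces the joint distribution
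\begin{align}\label{eq:joint}
\sfp(w,s^n,x^n,y^n,\widehat w)=\frac1M\Bigg(\prod_{i=1}^n\mP_S(s_i)\mN(y_i\mid x_i,s_i)\Bigg)\mZ(x^n,\widehat w\mid w,s^n,y^n).
\end{align}
The probability of success is $\eta(\mZ)\triangleq\sfp(\widehat W=W)$.

\subsection{Rate and capacity}
Call $R\geq0$ achievable if there are schemes $\mZ_n$, of blocklength $n$ and message size $M_n$, with $\eta(\mZ_n)\to1$ and $\lim_{n\to\infty}\frac1n\log_2M_n\geq R$. The capacity $C^{\NS,\ca}(\mN,\mP_S)$ is the supremum of the achievable rates.

\subsection{Results}
The statement to be proved is the following.
\begin{theorem}[Yao and Jafar {\cite[Thm.~1]{YJca}}]\label{thm:capacity}
For every channel with state $(\mN,\mP_S)$,
\begin{align}
C^{\NS,\ca}(\mN,\mP_S)=\max_{\mP_{X|S}}I(X;Y\mid S),
\end{align}
where $(S,X,Y)$ is distributed as in \eqref{eq:single}.
\end{theorem}

\noindent Achievability is deduced in Section~\ref{sec:proof} from a bound that holds at every blocklength.

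\begin{theorem}\label{thm:finite}
For every $\mP_{X|S}$, $n\geq1$ and $M\geq2$, there is a scheme $\mZ$ satisfying \textit{C1}--\textit{C3} with
\begin{align}\label{eq:finite}
1-\eta(\mZ)\leq\mathbb{E}\Big[\big(1-\tfrac1M\big)^{L_n}\Big],\qquad
L_n=\prod_{i=1}^n\frac{\mN(Y_i\mid X_i,S_i)}{\mP_{Y|S}(Y_i\mid S_i)},
\end{align}
where the triples $(S_i,X_i,Y_i)$ are i.i.d.\ according to \eqref{eq:single}.
\end{theorem}

\noindent We make three observations, none of which is used in the proofs.
\begin{enumerate}[label=\textit{O\arabic*}:]
\item The natural attempt is to release the correct message with probability $L_n/M$. This meets all the equalities in \textit{C1}--\textit{C3}, but $L_n/M$ may exceed $1$. Clipping it at $1$ destroys the equalities (see Appendix~\ref{app:example}). Our recursion stays within $[0,1]$ and preserves them.
\item The scheme does not involve $\mP_S$, and \eqref{eq:finite} also holds conditionally on each state sequence.
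\item For $0<\rho\leq1$ and $u>0$ we have $(1-\frac1M)^u\leq e^{-u/M}\leq(M/u)^\rho$. Hence $1-\eta(\mZ)\leq M^\rho\,(\mathbb{E}[L_1^{-\rho}])^n$. Since $-\log_2\mathbb{E}[L_1^{-\rho}]=\rho I(X;Y\mid S)+o(\rho)$ as $\rho\to0$, the error decays exponentially at every rate below capacity.
\end{enumerate}

\section{Proof of Theorem \ref{thm:finite} and achievability of Theorem \ref{thm:capacity}}\label{sec:proof}
Fix $\mP_{X|S}$, $n\geq1$ and $M\geq2$, and let $\beta\triangleq1-1/M$.

\subsection{Preliminary steps}
Let $\ell(x,s,y)\triangleq\mN(y\mid x,s)/\mP_{Y|S}(y\mid s)$ when the denominator is positive, and $\ell(x,s,y)\triangleq1$ otherwise. In both cases,
\begin{align}\label{eq:meanone}
\sum_x\mP_{X|S}(x\mid s)\,\ell(x,s,y)=1.
\end{align}
Given arbitrary sequences $(x^n,s^n,y^n)$, start from $L_0=1$ and $F_0=\beta$, and for $i\in[n]$ define $L_i\triangleq L_{i-1}\,\ell(x_i,s_i,y_i)$ and
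\begin{align}\label{eq:F}
F_i\triangleq F_{i-1}\,\frac{\beta^{L_i}}{c_i},\qquad\text{where}\quad
c_i\triangleq\sum_x\mP_{X|S}(x\mid s_i)\,\beta^{L_{i-1}\ell(x,s_i,y_i)}>0.
\end{align}
Thus $F_i$ is a function of $(x^i,s^i,y^i)$ alone. It has two properties.
\begin{enumerate}[label=P\arabic*.]
\item $\sum_{x_i}\mP_{X|S}(x_i\mid s_i)\,F_i=F_{i-1}$ for $i\in[n]$.
\item $0<F_i\leq\beta^{L_i}\leq1$ for $0\leq i\leq n$.
\end{enumerate}
P1 holds because neither $F_{i-1}$ nor $c_i$ depends on $x_i$, and $c_i$ is the average of $\beta^{L_i}$ over $x_i$. P2 holds for $i=0$, and we proceed by induction. The function $u\mapsto\beta^u$ is convex, so Jensen's inequality and \eqref{eq:meanone} give $c_i\geq\beta^{L_{i-1}}$. By the induction hypothesis, $0<F_{i-1}/c_i\leq1$, and \eqref{eq:F} gives P2 for $i$.

\subsection{Coding scheme}
The box draws each $X_j$ from $\mP_{X|S}(\cdot\mid S_j)$, and gives the receiver a uniformly chosen wrong message with probability $F_n$. That is,
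\begin{align}\label{eq:Z}
\mZ(x^n,\widehat w\mid w,s^n,y^n)\triangleq\prod_{j=1}^n\mP_{X|S}(x_j\mid s_j)\times
\begin{cases}1-F_n,&\widehat w=w,\\ F_n/(M-1),&\widehat w\neq w.\end{cases}
\end{align}
By P2 this is non-negative. Its sum over $\widehat w$ is $\prod_j\mP_{X|S}(x_j\mid s_j)$, so $\mZ$ is a conditional distribution and \textit{C1} holds. Now sum \eqref{eq:Z} over $x_n,x_{n-1},\dots,x_{i+1}$ in that order, using P1 each time. For $0\leq i\leq n$ we obtain
\begin{align}\label{eq:marginal}
\mZ(x^i,\widehat w\mid w,s^n,y^n)=\prod_{j=1}^i\mP_{X|S}(x_j\mid s_j)\times
\begin{cases}1-F_i,&\widehat w=w,\\ F_i/(M-1),&\widehat w\neq w.\end{cases}
\end{align}
The right side does not involve $s_{i+1}^n$, which is \textit{C3}. For $i=0$ it equals $1/M$ in both cases, because $F_0=1-1/M$, which gives \textit{C2}.

\subsection{Analysis}
Substitute \eqref{eq:Z} into \eqref{eq:joint}. The triples $(S_i,X_i,Y_i)$ are then i.i.d.\ according to \eqref{eq:single}, and given all of them an error has probability $F_n$. By P2,
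\begin{align}
1-\eta(\mZ)=\mathbb{E}[F_n]\leq\mathbb{E}\big[\beta^{L_n}\big],
\end{align}
which proves Theorem~\ref{thm:finite}.

Next let $0<R<I(X;Y\mid S)$ and $M=M_n=\lceil2^{nR}\rceil\geq2$. Since $\beta^{L_n}\leq e^{-L_n/M_n}$,
\begin{align}\label{eq:lln}
1-\eta(\mZ)\leq\Pr\Big(\tfrac1n\log_2L_n<\tfrac1n\log_2(nM_n)\Big)+e^{-n}.
\end{align}
Here $\frac1n\log_2(nM_n)\to R$, whereas $\frac1n\log_2L_n$ is the average of $n$ i.i.d.\ random variables with mean $I(X;Y\mid S)$. By the weak law of large numbers, the right side of \eqref{eq:lln} tends to $0$, so $R$ is achievable. Rate $0$ is achievable with $M=1$. Maximizing over $\mP_{X|S}$ yields $C^{\NS,\ca}\geq\max_{\mP_{X|S}}I(X;Y\mid S)$. \hfill\qed

\begin{remark}[Martingale interpretation]
Fix $(s^n,y^n)$ and draw the $X_i$ independently from $\mP_{X|S}(\cdot\mid s_i)$. Then $L_i$ is a martingale and $\beta^{L_i}$ is a submartingale. The identity $\beta^{L_i}=F_i\prod_{j\leq i}(c_j/\beta^{L_{j-1}})$ writes the latter as a martingale times a predictable non-decreasing process. This is the multiplicative decomposition mentioned in the introduction.
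\end{remark}

\section{Conclusion}
The NS-assisted capacity with causal CSIT can be established without types or typical sets. For an authentication solution, the constraints \textit{C1}--\textit{C3} are met as soon as the probability of failing is the last term of a $[0,1]$-valued martingale that starts at $1-1/M$ and uses no future states. Normalizing $(1-1/M)^{L_i}$ step by step produces such a martingale, and convexity makes it small whenever the likelihood ratio is much larger than $M$.

\appendix

\section{Converse of Theorem \ref{thm:capacity}}\label{app:converse}
We compare the true channel with one that ignores its input, as in \cite{PPV,Matthews} and \cite[App.~C]{YJca}. Only \textit{C1} and \textit{C2} are used. Let $C^*\triangleq\max_{\mP_{X|S}}I(X;Y\mid S)$, and let $\mZ$ be any scheme with $M\geq2$ and probability of success $\eta$.

Summing \eqref{eq:joint} over $\widehat w$ and using \textit{C1} gives
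\begin{align}
\sfp(w,s^n,x^n,y^n)=\frac1M\,\mZ(x^n\mid w,s^n)\prod_{i=1}^n\mP_S(s_i)\mN(y_i\mid x_i,s_i).
\end{align}
So under $\sfp$ each triple $(S_i,X_i,Y_i)$ has a distribution of the form \eqref{eq:single}, and $I(X_i;Y_i\mid S_i)\leq C^*$. Let $\sfp_i(y\mid s)$ be the conditional distribution of $Y_i$ given $S_i$, chosen arbitrarily when $\mP_S(s)=0$. Define the distribution
\begin{align}
\sfq(w,s^n,x^n,y^n,\widehat w)\triangleq\frac1M\Bigg(\prod_{i=1}^n\mP_S(s_i)\sfp_i(y_i\mid s_i)\Bigg)\mZ(x^n,\widehat w\mid w,s^n,y^n).
\end{align}
Summing over $x^n$ and using \textit{C2} shows that $W$ is uniform and independent of $\widehat W$ under $\sfq$. Hence $\sfq(\widehat W=W)=1/M$. The factor $\mZ$ cancels in the ratio $\sfp/\sfq$, so
\begin{align}
D(\sfp\Vert\sfq)=\sum_{i=1}^n\mathbb{E}_\sfp\bigg[\log_2\frac{\mN(Y_i\mid X_i,S_i)}{\sfp_i(Y_i\mid S_i)}\bigg]=\sum_{i=1}^nI(X_i;Y_i\mid S_i)\leq nC^*.
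\end{align}
On the other hand, the log-sum inequality, applied on the event $\{\widehat W=W\}$ and on its complement, gives
\begin{align}
D(\sfp\Vert\sfq)\geq\eta\log_2\frac{\eta}{1/M}+(1-\eta)\log_2\frac{1-\eta}{1-1/M}\geq\eta\log_2M-1,
\end{align}
since the binary entropy is at most $1$. Therefore $\eta\log_2M\leq nC^*+1$, which is also true for $M=1$. Dividing by $n$ along any sequence of schemes with $\eta\to1$ shows that no achievable rate exceeds $C^*$. Together with Section~\ref{sec:proof}, this proves Theorem~\ref{thm:capacity}. \hfill\qed

\section{Example}\label{app:example}
Take the binary channel $Y=XS$, which also serves as the example in \cite{YJca}, with uniform inputs and $M=n=2$. Then $\beta=1/2$, $\ell(x,0,y)=1$ and $\ell(x,1,y)=2\,\mathbb{I}[x=y]$. The recursion \eqref{eq:F} gives the following values of $F_2$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$x_1=y_1$} & \multicolumn{2}{c|}{$x_1\neq y_1$}\\ \cline{2-5}
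$(s_1,s_2)$ & $x_2=y_2$ & $x_2\neq y_2$ & $x_2=y_2$ & $x_2\neq y_2$\\ \hline
$(0,0)$ & $1/2$ & $1/2$ & $1/2$ & $1/2$\\ \hline
$(0,1)$ & $1/5$ & $4/5$ & $1/5$ & $4/5$\\ \hline
$(1,0)$ & $1/5$ & $1/5$ & $4/5$ & $4/5$\\ \hline
$(1,1)$ & $2/85$ & $32/85$ & $4/5$ & $4/5$\\ \hline
\end{tabular}
\end{center}
Every row averages to $1/2$, as \textit{C2} demands, and the average over $x_2$ never depends on $s_2$, as \textit{C3} demands. For instance, when $s_1=1$ and $x_1=y_1$, this average is $1/5$ for both values of $s_2$. By contrast, the clipped rule of \textit{O1} fails with probability $\max\{0,1-L_2/2\}$. For the same $s_1$ and $x_1$, its average over $x_2$ is $0$ when $s_2=0$ and $1/2$ when $s_2=1$, in violation of \textit{C3}.

\end{document}
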